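\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{{\rm d}}
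\newcommand{\ddt}{\frac{\D}{\D t}}
\newcommand{\intO}[1]{\int_\Omega #1 \,\D x}

\title{\bf Conditional regularity and Nash's conjecture for the equations
of compressible magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth space--periodic motions of a viscous, compressible, electrically
and heat conducting gas in three dimensions. Exploiting the heat released by
friction and by the electric current, we derive continuation criteria that involve
neither the velocity nor any derivative of the solution. For data of any size and
all physically admissible constant viscosities, we prove:
\begin{itemize}
\item Nash's conjecture for magnetohydrodynamics: there is no blow up while the
density and the temperature are bounded above.
\item A criterion for the Hall--MHD system: there is no blow up while the density,
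its reciprocal, the temperature, and the magnetic field are bounded.
\item An extension of the latter to general state dependent tensors of resistivity
and heat conductivity.
\end{itemize}
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

We show that the flow of a viscous and resistive gas in a magnetic field can lose
smoothness only if its density or its temperature becomes infinite. Without the
magnetic field, this behavior was anticipated by Nash \cite[p.~933]{Nash} and
established by Feireisl, Wen, and Zhu \cite{FWZ}. An earlier result of Sun, Wang,
and Zhang \cite{SWZ} required absence of vacuum and a relation between the
viscosities. We also treat plasmas with the Hall effect, for which the induction
equation is quasilinear. Our argument has four parts:

\begin{enumerate}
\item In \cite{FWZ}, the velocity is estimated by multiplying the heat equation by
$|\vu|^2$. This succeeds because $\vr D_t \vu$ is the divergence of a stress. The
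multiplier $|\vB|^2$ fails: the density is absent from the induction equation, and
integration by parts produces $\nabla \vr$. We multiply the heat equation by the
\emph{resolvent} $(\lambda^2 - \Delta)^{-1}$ of a power of the magnetic field
instead. No derivative falls on the density, and $\vB$ turns out to be bounded in
every $L^q$, $q<\infty$.

\item With this estimate, the method of \cite{FWZ} and the effective viscous flux
technique of Hoff \cite{Hoff}, Lions \cite{Lions}, and Desjardins \cite{Des} show
that the magnetic field is bounded and that no vacuum appears.

\item For the Hall term, the supremum norm of $\vB$ is scaling critical. We prove
that the temperature and the magnetic field cannot oscillate on lengths much shorter
than those present in the density and the velocity. The reason is a Liouville
property: on such lengths the temperature is a bounded supersolution of a scalar
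parabolic equation, with the Joule heat as a source. The use of a scalar
supersolution to find a scale of small energy comes from the theory of diagonal
systems, see Giaquinta and Struwe \cite{GS}.

\item The resulting bound is \emph{linear} in a H\"older norm of the density. A
logarithmic estimate for the Lam\'e system with a rough density then closes a
Gronwall argument of Beale--Kato--Majda type \cite{BKM}.
\end{enumerate}

The equations and the results are stated in Section \ref{p}. Section \ref{e} contains
the energy estimates, and Section \ref{m} the bounds specific to classical
magnetohydrodynamics. The linear theory is developed in Section \ref{l} and applied to
the temperature and the magnetic field in Section \ref{h}. Section \ref{c} concludes
the proofs.

\section{Formulation of the problem and main results}
\label{p}

\subsection{Equations of magnetohydrodynamics}

Let $\Omega = R^3/Z^3$ be the flat torus. The unknowns are the density $\vr$, the
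velocity $\vu$, the temperature $\vt$, and the magnetic field $\vB$. With
$D_t = \partial_t + \vu \cdot \nabla$ and $\vJ = \Curl \vB$, they satisfy
\begin{align}
\partial_t \vr + \Div (\vr \vu) &= 0, \label{p1}\\
\vr D_t \vu + \nabla p &= \Div \bS + \vJ \times \vB, \label{p2}\\
c_v \vr D_t \vt - \Div (\bK \nabla \vt) &= \bS : \nabla \vu + \vJ \cdot \bA \vJ
 - p \Div \vu, \label{p3}\\
\partial_t \vB + \Curl (\bA \vJ) &= \Curl (\vu \times \vB), \qquad \Div \vB = 0.
\label{p4}
\end{align}
The pressure and the viscous stress are
\[
p = \vr \vt, \qquad
\bS = \mu \Big( \nabla \vu + \nabla^t \vu - \frac23 \Div \vu \, \bI \Big)
 + \zeta \Div \vu \, \bI,
\]
and $c_v > 0$, $\mu > 0$, $\zeta \geq 0$ are constants. The heat conductivity $\bK$ and
the resistivity $\bA$ are $3 \times 3$ matrices depending smoothly on
$(\vr, \vt, \vB)$ in an open set $\mathcal{O} \subset (0,\infty) \times R \times R^3$.
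They need not be symmetric, but their symmetric parts are positive definite.

The basic example, with $\mathcal{O} = (0,\infty) \times R \times R^3$, is
\begin{equation} \label{p5}
\bK = \kappa \bI, \qquad \bA \vJ = \eta \vJ + \frac{h}{\vr} \, \vJ \times \vB,
\end{equation}
where $\kappa > 0$, $\eta > 0$, and $h$ are constants. We speak of the
\emph{MHD system} if $h = 0$, and of the \emph{Hall--MHD system} if $h \neq 0$.

The initial data satisfy
\begin{equation} \label{p6}
(\vr_0, \vu_0, \vt_0, \vB_0) \in C^\infty(\Omega), \quad
(\vr_0, \vt_0, \vB_0)(\Omega) \subset \mathcal{O}, \quad \vt_0 > 0, \quad
\Div \vB_0 = 0.
\end{equation}

\subsection{Blow up criteria}

A \emph{smooth solution} on $[0,T)$ is a solution of class
$C^\infty([0,T) \times \Omega)$ such that $(\vr, \vt, \vB)$ takes values in
$\mathcal{O}$. The problem is a transport equation coupled with a strongly parabolic
system, see \eqref{e3} and \eqref{c3}. The standard iteration based on $W^{m,2}$ energy
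estimates therefore gives a unique smooth solution on a maximal interval
$[0,T_{\rm max})$, cf. Vol'pert and Hudjaev \cite{VH}, and Fan et al. \cite{FAHZ} for
the Hall--MHD system.

\begin{Theorem}[{\bf Nash's conjecture - MHD system}] \label{T1}
Let $\bK$, $\bA$ be given by \eqref{p5} with $h = 0$, and let the data satisfy
\eqref{p6}. If $T_{\rm max} < \infty$, then
\[
\limsup_{t \to T_{\rm max}-} \Big( \| \vr(t) \|_{L^\infty(\Omega)}
+ \| \vt(t) \|_{L^\infty(\Omega)} \Big) = \infty.
\]
\end{Theorem}

\begin{Theorem}[{\bf Conditional regularity - general transport tensors}] \label{T2}
Let $\bK$, $\bA$ be smooth in $\mathcal{O}$, with positive definite symmetric parts,
and let the data satisfy \eqref{p6}. If $T_{\rm max} < \infty$, then no compact subset
of $\mathcal{O}$ contains all values of $(\vr, \vt, \vB)$ on
$[0,T_{\rm max}) \times \Omega$.
\end{Theorem}

\begin{Corollary}[{\bf Blow up criterion - Hall--MHD system}] \label{C1}
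Let $\bK$, $\bA$ be given by \eqref{p5} with any $h \in R$, and let the data satisfy
\eqref{p6}. If $T_{\rm max} < \infty$, then
\[
\limsup_{t \to T_{\rm max}-}
\Big\| \Big( \vr, \frac1\vr, \vt, \vB \Big)(t) \Big\|_{L^\infty(\Omega)} = \infty.
\]
\end{Corollary}

\begin{Remark}
Theorem \ref{T1} assumes no bound on $\vu$, $\vB$, or $1/\vr$. We do not know whether
$\vB$ and $1/\vr$ can be removed from Corollary \ref{C1} when $h \neq 0$. Physical
boundaries and initial vacuum are not considered here.
\end{Remark}

\begin{Remark}
Theorem \ref{T2} covers ambipolar diffusion, where a positive multiple of
$\vB \times (\vJ \times \vB)$ is added to $\bA \vJ$, and anisotropic heat conduction.
It also covers the Spitzer laws $\eta \sim \vt^{-3/2}$, $\kappa \sim \vt^{5/2}$, for
which $\mathcal{O} \subset \{ \vt > 0 \}$.
\end{Remark}

Theorem \ref{T1} carries the solution of Nash's conjecture in \cite{FWZ} over to
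conducting gases. The closest result for the heat conducting MHD system is due to Huang
and Li \cite{HL}, who require a bounded density and a Serrin condition on the velocity.
The older criteria reviewed there involve $\nabla \vu$. Feireisl and Kwon \cite{FK}
obtain conditional regularity for a compressible MHD system from the supremum norm of
the whole solution. For the barotropic system, Suen \cite{Suen} states a criterion in
terms of $\vr$ and $1/\vr$ under a restriction on the viscosities. For Hall--MHD, the
large data criteria known to us require some smoothness of $\vB$, even in the
incompressible case, see Chae, Degond, and Liu \cite{CDL}, Chae and Lee \cite{CL},
Danchin and Tan \cite{DT}, and \cite{FAHZ}. In Corollary \ref{C1} the bound on the
temperature takes the place of this requirement.

\section{Reformulation and energy estimates}
\label{e}

Both theorems are proved by contradiction. From now on $T = T_{\rm max} < \infty$, and
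there is $\Lambda \geq 1$ such that
\begin{equation} \label{e1}
\vr, \ \vt, \ |\bK|, \ |\bA| \leq \Lambda, \qquad
\bK \xi \cdot \xi, \ \bA \xi \cdot \xi \geq \Lambda^{-1} |\xi|^2
\qquad \mbox{in } [0,T) \times \Omega.
\end{equation}
This is the case if the conclusion of either theorem fails. The constants $C$ may
depend on $T$, on the assumed bounds, on the constitutive relations, and on the solution
in $[0,T/2]$. They are uniform as $t \to T$. We write $\| \cdot \|_q$ for the norm of
$L^q(\Omega)$ and $L^s L^q$ for $L^s(0,T;L^q(\Omega))$. Functions on $\Omega$ are
identified with their periodic extensions.

\subsection{Reformulation}

We introduce the Maxwell stress, the inviscid stress, and the dissipation,
\[
\bT = \vB \otimes \vB - \frac12 |\vB|^2 \bI, \qquad \Sigma = \bT - p \bI, \qquad
\cD = \bS : \nabla \vu + \vJ \cdot \bA \vJ.
\]
Note that $|\bS|^2 \leq C \cD$ and $\zeta (\Div \vu)^2 \leq \cD$. The momentum
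equation becomes
\begin{equation} \label{e2}
\vr D_t \vu - \mu \Delta \vu - \Big( \frac\mu3 + \zeta \Big) \nabla \Div \vu
= \Div \Sigma.
\end{equation}
Define a fourth order tensor $\widehat{\bA}$ by
\[
\widehat{\bA} \nabla \vB : \nabla \varphi = \Lambda^{-1} \nabla \vB : \nabla \varphi
+ (\bA - \Lambda^{-1} \bI) \Curl \vB \cdot \Curl \varphi.
\]
Then $-\Div (\widehat{\bA} \nabla \vB) = \Curl (\bA \vJ) - \Lambda^{-1} \nabla \Div \vB$,
and the induction equation reads
\begin{equation} \label{e3}
\partial_t \vB - \Div (\widehat{\bA} \nabla \vB) = \Curl (\vu \times \vB), \qquad
\widehat{\bA} \xi : \xi \geq \Lambda^{-1} |\xi|^2 \ \mbox{ for } \xi \in R^{3 \times 3}.
\end{equation}
Conversely, \eqref{e3} preserves the constraint, as $\Div \vB$ solves a heat equation.

\subsection{Energy balance}

The density is positive by \eqref{p1}. As $\cD \geq 0$, the parabolic minimum principle
gives $\vt > 0$. Multiplying \eqref{p2} by $\vu$ and \eqref{p4} by $\vB$, we get
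\[
\frac12 \ddt \intO{ \big( \vr |\vu|^2 + |\vB|^2 \big) } + \intO{ \cD }
= \intO{ p \Div \vu }, \qquad
\intO{ \cD } \geq \mu \| \nabla \vu \|_2^2 + \Lambda^{-1} \| \nabla \vB \|_2^2.
\]
Since $p$ is bounded, $\cD \in L^1 L^1$. Multiplication of \eqref{p3} by the bounded
function $\vt$ then yields $\nabla \vt \in L^2 L^2$. The total mass is a positive
constant and $\vr \leq \Lambda$, whence
\begin{equation} \label{e4}
\| g \|_6 \leq C \Big( \| \nabla g \|_2 + \intO{ \vr |g| } \Big)
\quad \mbox{for all } g \in W^{1,2}(\Omega).
\end{equation}
Altogether,
\begin{equation} \label{e5}
\sup_{t < T} \intO{ \big( \vr |\vu|^2 + |\vB|^2 \big) }
+ \int_0^T \Big( \| \cD \|_1 + \| \vu \|_6^2 + \| \nabla (\vu, \vt, \vB) \|_2^2 \Big) \D t
\leq C.
\end{equation}

\subsection{Fourth moment of the velocity}

The next lemma follows the argument of Feireisl, Wen, and Zhu \cite{FWZ}.

\begin{Lemma} \label{L1}
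Assume \eqref{e1} and $\vB \in L^\infty L^6$. Then
\[
\sup_{t < T} \intO{ \vr |\vu|^4 }
+ \int_0^T \Big( \big\| |\vu| \nabla \vu \big\|_2^2 + \| \vu \|_{12}^4 \Big) \D t \leq C.
\]
\end{Lemma}

\begin{proof}
Write $d = \Div \vu$. Integration by parts and Young's inequality give
\begin{align*}
- \intO{ \Div \bS \cdot |\vu|^2 \vu }
&\geq \intO{ |\vu|^2 \Big[ \mu |\nabla \vu|^2
 + \Big( \frac\mu3 + \zeta \Big) \big( d^2 - 2 |d| |\nabla \vu| \big) \Big] } \\
&\geq \intO{ |\vu|^2 \Big[ \frac\mu2 |\nabla \vu|^2 - \frac{6 \zeta^2}{\mu} d^2 \Big] }.
\end{align*}
Thus, multiplying \eqref{e2} by $|\vu|^2 \vu$,
\begin{equation} \label{e6}
\frac14 \ddt \intO{ \vr |\vu|^4 } + \frac\mu4 \big\| |\vu| \nabla \vu \big\|_2^2
\leq \frac{6 \zeta}{\mu} \intO{ \cD |\vu|^2 } + C \intO{ |\Sigma|^2 |\vu|^2 }.
\end{equation}
Next multiply \eqref{p3} by $|\vu|^2$ and use
$\vr D_t |\vu|^2 = 2 \vu \cdot \Div (\bS + \Sigma)$. For any $\ep > 0$,
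\begin{align*}
&\intO{ \cD |\vu|^2 } - c_v \ddt \intO{ \vr \vt |\vu|^2 }
= \intO{ \Big[ 2 c_v (\bS + \Sigma) : \nabla (\vt \vu)
 + \bK \nabla \vt \cdot \nabla |\vu|^2 + p \, d \, |\vu|^2 \Big] } \\
&\qquad \leq \ep \big\| |\vu| \nabla \vu \big\|_2^2
 + C(\ep) \intO{ \Big[ |\nabla \vt|^2 + |\nabla \vu|^2
 + (1 + |\Sigma|^2)(1 + |\vu|^2) \Big] }.
\end{align*}
As $\Sigma \in L^\infty L^3$, the last integral belongs to $L^1(0,T)$ by \eqref{e5}.
Moreover, $\vr \vt |\vu|^2 \in L^\infty L^1$. We insert this inequality in \eqref{e6},
fix $\ep$ small, and integrate in time. The bound in $L^4 L^{12}$ follows from
\eqref{e4} with $g = |\vu|^2$.
\end{proof}

\section{Amplitude estimates for the MHD system}
\label{m}

In this section we reduce Theorem \ref{T1} to Theorem \ref{T2}.

\begin{Proposition}[{\bf Amplitude estimates - MHD system}] \label{P1}
Let $\bK = \kappa \bI$, $\bA = \eta \bI$, and assume \eqref{e1}. Then $\vB$ and $1/\vr$
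are bounded in $[0,T) \times \Omega$.
\end{Proposition}

The proof occupies the following four subsections.

\subsection{Integrability of the magnetic field}

We claim that
\begin{equation} \label{m1}
\vB \in L^\infty L^q \quad \mbox{for every } 2 \leq q < \infty.
\end{equation}
Fix $q$, and set $b = (1 + |\vB|^2)^{1/2}$ and $f = b^q$. We have
$D_t \vB - \eta \Delta \vB = \vB \cdot \nabla \vu - \vB \Div \vu$. Since $b$ is a convex
function of $\vB$, it follows that $D_t b - \eta \Delta b \leq C |\nabla \vu| b$, and
\begin{equation} \label{m2}
\partial_t f + \Div (f \vu) - \eta \Delta f + 2 \eta |\nabla \sqrt f|^2
\leq C |\nabla \vu| f.
\end{equation}
Denote
\[
y(t) = \intO{ f }, \qquad G(t) = \intO{ |\nabla \sqrt f|^2 }.
\]

\subsubsection{Resolvent weights}

For $\lambda \geq 1$, let
\[
W_\lambda = (\lambda^2 - \Delta)^{-1} f = \Gamma_\lambda * f, \qquad
\Gamma_\lambda(x) = \frac{e^{-\lambda |x|}}{4 \pi |x|},
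\]
with the convolution taken in $R^3$. The constants $C$ in the proof of \eqref{m1} are
independent of $\lambda$. From $\Delta W_\lambda = \lambda^2 W_\lambda - f$ and
$0 \leq \Gamma_1 - \Gamma_\lambda \leq \lambda e^{-|x|}$ we infer
\begin{equation} \label{m3}
\| W_\lambda \|_1 = \lambda^{-2} y, \qquad \| \Delta W_\lambda \|_1 \leq 2 y, \qquad
0 < W_\lambda \leq W_1 \leq W_\lambda + C \lambda y.
\end{equation}
Writing $f = W_1 - \Delta W_1$, we obtain Picone's inequality
\begin{equation} \label{m4}
\intO{ \frac{f^2}{W_1} }
= y + \intO{ \Big( \frac{\nabla f \cdot \nabla W_1}{W_1}
 - f \frac{|\nabla W_1|^2}{W_1^2} \Big) } \leq y + G.
\end{equation}

Let $\mathcal{M}$ be the Hardy--Littlewood maximal operator. The periodization of
$\Gamma_1$ is comparable to $1/{\rm dist}(x, Z^3)$, which is a Muckenhoupt $A_1$ weight.
As $f \geq 0$, we get $\mathcal{M} W_1 \leq C W_1$ with an absolute constant.
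Consequently, $\mathcal{M}$ and the Calder\'on--Zygmund operators are bounded in
$L^2(\Omega; W_1 \D x)$, with norms independent of $f$, see Stein
\cite[Chapter V]{Stein}. The Lam\'e operator being elliptic, $\nabla \vu$ is obtained
from $\bS$ by a smooth Fourier multiplier homogeneous of degree zero. Hence
\[
\intO{ (\mathcal{M} |\nabla \vu|)^2 W_1 } \leq C \intO{ |\bS|^2 W_1 } \leq C Z,
\qquad \mbox{where } Z(t) = \intO{ \cD W_1 }.
\]
By the Cauchy--Schwarz inequality, \eqref{m3}, and \eqref{m4},
\begin{equation} \label{m5}
\intO{ f \, \mathcal{M} |\nabla \vu| } \leq C Z^{\frac12} (y + G)^{\frac12}, \qquad
\intO{ |\nabla \vu| W_\lambda } \leq C Z^{\frac12} y^{\frac12}.
\end{equation}
In particular, integration of \eqref{m2} gives, with $C_1$ independent of $\lambda$,
\begin{equation} \label{m6}
y' + \eta G \leq C_1 (Z + y).
\end{equation}

\subsubsection{Material derivative of the weight}

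We have
\[
D_t W_\lambda = \Gamma_\lambda * \big( \partial_t f + \Div (f \vu) \big) + \mathcal{C},
\qquad
\mathcal{C}(x) = \int_{R^3} \nabla \Gamma_\lambda (x - z) \cdot
\big( \vu(x) - \vu(z) \big) f(z) \, \D z.
\]
Estimate $|\vu(x) - \vu(z)|$ by the integral of $|\nabla \vu|$ over the segment from $z$
to $x$, and use polar coordinates centered at $z$. This yields
\[
\| \mathcal{C} \|_1 \leq \intO{ f \, \big( k_\lambda * |\nabla \vu| \big) }, \qquad
k_\lambda(x) = \frac{1}{|x|^2} \int_{|x|}^\infty |\Gamma_\lambda'(r)| r^2 \, \D r
= \frac{(2 + \lambda |x|) e^{-\lambda |x|}}{4 \pi \lambda |x|^2}.
\]
The kernel $k_\lambda$ is radially decreasing, with integral $3 \lambda^{-2}$. Therefore
$k_\lambda * |\nabla \vu| \leq 3 \lambda^{-2} \mathcal{M} |\nabla \vu|$. On the other
hand, \eqref{m2} and $\Gamma_\lambda > 0$ imply
\[
D_t W_\lambda \leq \eta \Delta W_\lambda + C \, \Gamma_\lambda * (|\nabla \vu| f)
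+ \mathcal{C}.
\]
In view of \eqref{m3} and \eqref{m5}, the positive part satisfies
\begin{equation} \label{m7}
\big\| (D_t W_\lambda)_+ \big\|_1
\leq C y + C \lambda^{-2} Z^{\frac12} (y + G)^{\frac12}.
\end{equation}

\subsubsection{Weighted heat balance}

Set
\[
\mathcal{N}(t) = c_v \intO{ \vr (\Lambda - \vt) W_\lambda } \geq 0.
\]
Equations \eqref{p1} and \eqref{p3} give
\[
\mathcal{N}' + \intO{ \cD W_\lambda }
= \intO{ \Big[ - \kappa \vt \Delta W_\lambda + p \Div \vu \, W_\lambda
+ c_v \vr (\Lambda - \vt) D_t W_\lambda \Big] }.
\]
The factor $\vr (\Lambda - \vt)$ is bounded and non--negative, so only the positive part
of $D_t W_\lambda$ matters. By \eqref{m3}, \eqref{m5}, and \eqref{m7},
\[
\mathcal{N}' + Z \leq C \lambda (1 + \| \cD \|_1) y + C Z^{\frac12} y^{\frac12}
+ C \lambda^{-2} Z^{\frac12} (y + G)^{\frac12}.
\]
Young's inequality leads to
\[
\mathcal{N}' + \frac12 Z \leq C \lambda (1 + \| \cD \|_1) y + C \lambda^{-4} G.
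\]
We multiply this by $2 C_1$ and add \eqref{m6}. The terms with $Z$ cancel. Fixing
$\lambda$ so large that $2 C_1 C \lambda^{-4} \leq \eta$, we arrive at
\[
(y + 2 C_1 \mathcal{N})' \leq C \lambda (1 + \| \cD \|_1) (y + 2 C_1 \mathcal{N}).
\]
Gronwall's lemma and \eqref{e5} prove \eqref{m1}.

\subsection{Continuity of the magnetic field}

Lemma \ref{L1} is now applicable. Together with \eqref{m1} for $q = 60$, it gives
$\vu \times \vB \in L^4 L^{10}$. For $0 < t \leq T$, the heat semigroup satisfies
$\| \Curl e^{\eta t \Delta} g \|_{C^{1/10}} \leq C t^{-7/10} \| g \|_{10}$, and
$t^{-7/10} \in L^{4/3}(0,T)$. Thus Duhamel's formula for \eqref{p4} yields
\begin{equation} \label{m8}
\sup_{t < T} \| \vB(t) \|_{C^{1/10}(\Omega)} \leq C.
\end{equation}
By interpolation,
$\| \nabla \vB \|_4^2 \leq C \| \vB \|_\infty \| \Delta \vB \|_2$. Taking the square of
the $L^2$ norm in \eqref{p4}, we find
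\[
\eta \ddt \| \nabla \vB \|_2^2 + \| \partial_t \vB \|_2^2 + \eta^2 \| \Delta \vB \|_2^2
\leq C \| \nabla \vu \|_2^2 + C \| \vu \|_4^2 \| \Delta \vB \|_2.
\]
Since $\vu \in L^4 L^4$, we conclude that
\begin{equation} \label{m9}
\partial_t \vB \in L^2 L^2, \qquad \nabla \vB \in L^4 L^4.
\end{equation}

\subsection{Effective viscous flux}

This step is a variant of the estimates in Hoff \cite{Hoff} and Huang and Li \cite{HL}.
Let $\nu = \frac43 \mu + \zeta$, $F = \nu \Div \vu - p$, and
\begin{equation} \label{m10}
\vg = \vr D_t \vu - \Div \bT = \Div (\bS - p \bI) = \nabla F - \mu \Curl \Curl \vu.
\end{equation}
The last two terms are orthogonal in $L^2$, so that
\begin{equation} \label{m11}
\| \nabla F \|_2 + \| \nabla \Curl \vu \|_2 \leq C \| \vg \|_2
\leq C \big( \| \sqrt\vr D_t \vu \|_2 + \| \vJ \|_2 \big).
\end{equation}
Multiplying \eqref{m10} by $\partial_t \vu$, we obtain
\begin{align}
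&\ddt \intO{ \Big( \frac\mu2 |\Curl \vu|^2 + \frac{F^2}{2 \nu} + \bT : \nabla \vu \Big) }
+ \intO{ \vr |D_t \vu|^2 } \nonumber \\
&\qquad = \intO{ \Big( \vr D_t \vu \cdot (\vu \cdot \nabla \vu)
+ \partial_t \bT : \nabla \vu - \frac1\nu F \partial_t p \Big) }. \label{m12}
\end{align}
The heat equation can be written as
\[
c_v \partial_t p = \Div \big( \kappa \nabla \vt - c_v p \vu + (\bS - p \bI) \vu \big)
- \vg \cdot \vu + \eta |\vJ|^2.
\]
Consequently,
\[
\Big| \intO{ F \partial_t p } \Big|
\leq C \| \vg \|_2 \Big( \| \nabla \vt \|_2 + \| \vu \|_2
+ \big\| |\vu| \nabla \vu \big\|_2 \Big) + C \| \vJ \|_4^2 \| F \|_2.
\]
By \eqref{e5}, Lemma \ref{L1}, \eqref{m9}, and \eqref{m11}, the right--hand side of
\eqref{m12} does not exceed $\frac12 \| \sqrt\vr D_t \vu \|_2^2$ plus a function in
$L^1(0,T)$. The differentiated integral is bounded below because $p$ and $\bT$ are
bounded. Hence $\vg \in L^2 L^2$. By \eqref{m11}, both $\Div \vu$ and $\Curl \vu$ belong
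to $L^2 L^6$, and
\begin{equation} \label{m13}
\vu \in L^2(0,T; W^{1,6}(\Omega)) \subset L^2(0,T; C^{1/2}(\Omega)).
\end{equation}

\subsection{Lower bound for the density}

We use the identity of Lions \cite{Lions} and Desjardins \cite{Des}. Let
$\psi = \Delta^{-1} \Div (\vr \vu)$ and
$\mathcal{R}_{ij} = \partial_i \partial_j \Delta^{-1}$. Applying $\Delta^{-1} \Div$ to
the momentum equation and recalling $D_t \log \vr = - \Div \vu$, we get
\[
D_t (\nu \log \vr + \psi)
= \big[ u_i \mathcal{R}_{ij} (\vr u_j) - \mathcal{R}_{ij} (\vr u_i u_j) \big]
+ \mathcal{R}_{ij} \bT_{ij} - p + \intO{ p }.
\]
The function $\psi$ is bounded, as $\vr \vu \in L^\infty L^4$. The term
$\mathcal{R}_{ij} \bT_{ij}$ is bounded by \eqref{m8}. Finally, the kernel of
$\mathcal{R}_{ij}$ is of order $|x|^{-3}$, so the commutator in brackets is pointwise
dominated by $C \| \vu \|_{C^{1/2}}^2$. This is integrable in time by \eqref{m13}.
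Integration along particle paths shows that $\log \vr$ is bounded, which proves
Proposition \ref{P1}.

\section{Parabolic systems with a rough density}
\label{l}

The estimates of this section do not depend on any modulus of continuity of the
density. They combine Campanato's iteration \cite{Cam} with the compactness method, cf.
Giaquinta and Giusti \cite{GG}. We fix
\[
\beta = \frac18, \qquad \overline{r} = \min \big\{ 1, \sqrt{T/2} \big\},
\]
and denote by $[\,\cdot\,]_\beta$ the H\"older seminorm in the space variable. For
$z_0 = (t_0, x_0)$, let
\[
Q_r(z_0) = (t_0 - r^2, t_0) \times \{ |x - x_0| < r \}, \qquad Q_r = Q_r(0), \qquad
\{ g \}_Q = \Big( \frac{1}{|Q|} \int_Q |g|^2 \Big)^{\frac12}.
\]
Affine functions are understood to depend on $x$ only.

\subsection{Approximation by affine functions}

Let $\Lambda_0 \geq 1$ and $N \leq 3$. A linear map $A_0$ of $R^{N \times 3}$ into
itself and a measurable function $a(t,x)$ form an \emph{admissible pair} if
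\[
|A_0| \leq \Lambda_0, \qquad A_0 \xi : \xi \geq \Lambda_0^{-1} |\xi|^2, \qquad
\Lambda_0^{-1} \leq a \leq \Lambda_0,
\]
and at least one of the following holds: $a \equiv 1$, $A_0$ is symmetric, or $N = 1$.

\begin{Lemma} \label{L2}
There is $C_* = C_*(\Lambda_0)$, and for each $\sigma \in (0, \frac18)$ there is
$\delta = \delta(\sigma, \Lambda_0) \in (0,1)$, with the following property. Let
$(A_0, a)$ be admissible, $w, \nabla w \in L^2(Q_{1/2})$, $f, g \in L^1(Q_{1/2})$, and
\[
\partial_t a + \Div m = 0, \qquad
\partial_t (a w) - \Div (A_0 \nabla w) = \Div f + g
\]
in the sense of distributions in $Q_{1/2}$, where $\| m \|_{L^1(Q_{1/2})} \leq \delta$.
Then there is an affine function $\ell$ such that
\[
\{ w - \ell \}_{Q_\sigma} \leq C_* \sigma^{\frac32} H, \qquad |\nabla \ell| \leq C_* H,
\]
where
$H = \| (w, \nabla w) \|_{L^2(Q_{1/2})} + \delta^{-1} \| (f,g) \|_{L^1(Q_{1/2})}$.
\end{Lemma}

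\begin{proof}
Suppose first that $m$, $f$, $g$ vanish and $H \leq 1$. Then $a = a(x)$. We claim that
$w$ and $\partial_t w$ are bounded in $L^\infty_t C^{1,1/2}_x (Q_{1/4})$ in terms of
$\Lambda_0$. If $a \equiv 1$, this is interior regularity for a parabolic system with
constant coefficients. Otherwise we may take $A_0$ symmetric, since for $N = 1$ its skew
part does not contribute to the equation. Let $\phi$ be a cut--off function vanishing
near the parabolic boundary. After mollification in time, the test functions $\phi^2 w$
and $\phi^2 \partial_t w$ give
\[
\| (\nabla w, \partial_t w) \|_{L^2(Q_r)} \leq C(r, R, \Lambda_0) \| w \|_{L^2(Q_R)},
\qquad r < R \leq \frac12.
\]
The time derivatives of $w$ solve the same equation. Hence each of them is bounded in
$L^\infty_t W^{1,2}_x (Q_{1/3})$, and so in $L^\infty_t L^6_x (Q_{1/3})$. The claim
follows from the interior $W^{2,6}$ estimate for the elliptic systems
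$\Div (A_0 \nabla \partial_t^k w) = a \, \partial_t^{k+1} w$, $k = 0,1$. Therefore the
first order Taylor polynomial $\ell$ of $w(0, \cdot)$ at the origin satisfies
$|w - \ell| \leq C_0 \sigma^{3/2}$ in $Q_\sigma$ and $|\nabla \ell| \leq C_0$, with
$C_0 = C_0(\Lambda_0)$. We set $C_* = 2 C_0$.

If the lemma fails for some $\sigma$, there is a sequence of counterexamples with
$H = 1$ and $\delta_n \to 0$. Passing to a subsequence, we may assume that $N$ and the
alternative in the definition of admissibility are fixed, the tensors converge,
$a_n \to a$ weakly-(*) in $L^\infty$, and $w_n \to w$ weakly in $L^2_t W^{1,2}_x$. Both
$a_n$ and $a_n w_n$ are bounded in $L^2(Q_{1/2})$, with time derivatives bounded in
$L^1_t W^{-3,2}_x$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, they are
precompact in $L^2_t W^{-1,2}_x$. Pairing them with cut--offs of $w_n$, we see first that
$a_n w_n \to a w$ weakly, and then that
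\[
\int_{Q_{1/2}} \varphi \, a_n |w_n|^2 \to \int_{Q_{1/2}} \varphi \, a |w|^2
\quad \mbox{for } \varphi \in C_c^\infty \big( \{ |x| < 1/2 \} \big).
\]
Thus $\int \varphi \, a_n |w_n - w|^2 \to 0$, and $w_n \to w$ in $L^2(Q_{1/4})$. The limit
is covered by the first part of the proof. Its affine function satisfies the assertion
for all large $n$, a contradiction.
\end{proof}

\subsection{Logarithmic gradient estimate}

\begin{Proposition}[{\bf Gradient estimates - rough density}] \label{P2}
Let $T/2 \leq \tau < T$, and let smooth functions on $[0,\tau] \times \Omega$ satisfy
\[
\partial_t a + \Div (a \vv) = 0, \qquad
a (\partial_t w + \vv \cdot \nabla w) - \Div (A \nabla w) = \Div f + g.
\]
Suppose that the quantities
\[
\sup_{t \leq \tau} \| \vv \|_4, \quad \sup_{t \leq \tau} \| w \|_2, \quad
\sup_{t \leq \tau} \| (f,g) \|_\infty, \quad \sup_{t \leq T/2} \| \nabla w \|_\infty
\]
do not exceed $\Lambda_0$. Suppose also that for every $Q_r(z_0)$ with
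$T/2 \leq t_0 \leq \tau$ and $r \leq \overline{r}$ there is a constant $A_0$ such that
\begin{equation} \label{l1}
(A_0, a) \mbox{ is admissible}, \qquad \{ A - A_0 \}_{Q_r(z_0)} \leq \Lambda_0 r^\beta.
\end{equation}
Then, with $Y = \sup_{t \leq \tau} [f(t)]_\beta$ and $C = C(\Lambda_0, T)$,
\[
\sup_{t \leq \tau} \| \nabla w(t) \|_\infty \leq C \log (2 + Y), \qquad
\sup_{T/2 \leq t \leq \tau} [\nabla w(t)]_\beta \leq C (1 + Y).
\]
\end{Proposition}

\begin{proof}
Let $L_w = \sup_{t \leq \tau} \| \nabla w \|_\infty$, which is finite. Fix $z_0$ with
$T/2 \leq t_0 \leq \tau$, and put
\[
\Phi(r) = \frac1r \min_{\ell \ {\rm affine}} \{ w - \ell \}_{Q_r(z_0)}.
\]
The gradient of the minimizer $\ell_r$ is the average of $\nabla w$ over $Q_r(z_0)$ with
the weight $r^2 - |x - x_0|^2$. In particular, $|\nabla \ell_r| \leq L_w$, and
$\nabla \ell_r \to \nabla w(z_0)$ as $r \to 0$.

We map $Q_r(z_0)$ onto $Q_1$ by parabolic scaling, and set
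$\widetilde w = (w - \ell_r)/r$, $\widetilde\vv = r \vv$. In the new variables,
\[
\partial_t a + \Div (a \widetilde\vv) = 0, \qquad
a (\partial_t \widetilde w + \widetilde\vv \cdot \nabla \widetilde w)
- \Div (A_0 \nabla \widetilde w) = \Div \widetilde f + \widetilde g.
\]
Here $\widetilde f$ and $\widetilde g$ are the rescalings of
$f - f(\cdot, x_0) + (A - A_0) \nabla w$ and $r g - r a \vv \cdot \nabla \ell_r$. By
hypothesis,
\[
\| \widetilde\vv \|_{L^\infty_t L^4_x(Q_1)} \leq C r^{\frac14}, \qquad
\| (\widetilde f, \widetilde g) \|_{L^2(Q_1)} \leq C e(r), \qquad
e(r) = \min \{ 1, Y r^\beta \} + (1 + L_w) r^\beta.
\]
Test the equation with $\phi^2 \widetilde w$. Owing to the continuity equation, the
convective term is estimated at each time by
$C \| \widetilde\vv \|_{L^4} \| \phi \widetilde w \|_{L^4} \| \widetilde w \|_{L^2}$, and
is absorbed by means of Sobolev's inequality. Hence
\[
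\| \nabla \widetilde w \|_{L^2(Q_{1/2})} \leq C \big( \Phi(r) + e(r) \big).
\]
We apply Lemma \ref{L2} with $m = a \widetilde\vv$, the flux
$\widetilde f - a \widetilde w \otimes \widetilde\vv$, and the source $\widetilde g$. If
$C r^{1/4} \leq \delta$, then $H \leq C \Phi(r) + C \delta^{-1} e(r)$, and therefore
$\Phi(\sigma r) \leq C \sigma^{1/2} \Phi(r) + C(\sigma) e(r)$. Fixing $\sigma$ small, we
obtain
\begin{equation} \label{l2}
\Phi(\sigma r) \leq \sigma^{\frac14} \Phi(r) + C e(r) \quad \mbox{for } r \leq r_0,
\end{equation}
where $r_0$ is any sufficiently small number, and $C$ is independent of $r_0$.

Let $r_k = \sigma^k r_0$. As
$|\nabla \ell_{r_{k+1}} - \nabla \ell_{r_k}| \leq C \Phi(r_k)$, summation of \eqref{l2}
gives
\[
|\nabla w(z_0)| \leq |\nabla \ell_{r_0}| + C \Phi(r_0) + C \sum_{k \geq 0} e(r_k)
\leq C(r_0) + C \log (2 + Y) + C r_0^\beta L_w.
\]
Choosing $r_0$ with $C r_0^\beta \leq \frac12$ and taking the supremum over $z_0$, we get
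the first estimate. Now $e(r) \leq C (1 + Y) r^\beta$. Since $\beta < \frac14$,
iteration of \eqref{l2} yields
\[
\Phi(r) + |\nabla w(z_0) - \nabla \ell_r| \leq C (1 + Y) r^\beta, \qquad r \leq r_0.
\]
For two centers at the same time and at distance $r/2$, we compare the two minimizers on
the intersection of the cylinders. This gives the second estimate.
\end{proof}

\section{H\"older estimates for the temperature and the magnetic field}
\label{h}

From now on the tensors $\bK$, $\bA$ are general, and
\begin{equation} \label{h1}
(\vr, \vt, \vB) \in \mathcal{K} \ \mbox{ in } [0,T) \times \Omega, \qquad
\mathcal{K} \subset \mathcal{O} \mbox{ compact}.
\end{equation}
We write $w = (\vt, \vB)$. For $T/2 \leq \tau < T$, we introduce
\[
X(\tau) = 1 + \sup_{t \leq \tau} \, [\log \vr(t)]_\beta, \qquad
L(\tau) = 1 + \sup_{t \leq \tau} \| \vu(t) \|_{W^{1,\infty}(\Omega)},
\]
together with the length and the excess
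\[
r_* = \overline{r} \min \big\{ X(\tau)^{-1/\beta}, L(\tau)^{-1} \big\}, \qquad
E(r) = E(z_0, r) = \min_{c \in R^4} \{ w - c \}_{Q_r(z_0)}.
\]
The centers $z_0$ always satisfy $T/2 \leq t_0 \leq \tau$. No constant in this section
depends on $\tau$ or $z_0$.

\begin{Proposition}[{\bf Comparison of length scales}] \label{P3}
Assume \eqref{h1}. Then
\begin{equation} \label{h2}
E(z_0, r) \leq C \Big( \frac{r}{r_*} \Big)^\beta \ \mbox{ for } r \leq \overline{r},
\qquad
\sup_{t \leq \tau} \, [w(t)]_\beta \leq C \big( X(\tau) + L(\tau)^\beta \big).
\end{equation}
\end{Proposition}

We first show that a small excess decays, and then that the excess becomes small at a
radius comparable to $r_*$.

\subsection{Scaling and local energy estimate}

Let $r \leq r_*$ and $\omega = \omega(r) = (r/r_*)^\beta \leq 1$. Then
$X r^\beta \leq \omega$ and $L r \leq \omega$. We compose $\vr$, $\vt$, $\vB$, and
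$\vv = r \vu$ with the map $(t,x) \mapsto (t_0 + r^2 t, x_0 + r x)$, without changing the
notation. With $\vJ$ now denoting the curl in the new variables, we get
\begin{equation} \label{h3}
\begin{aligned}
\partial_t \vr + \Div (\vr \vv) &= 0, \\
c_v \vr (\partial_t \vt + \vv \cdot \nabla \vt) - \Div (\bK \nabla \vt)
&= \vJ \cdot \bA \vJ + g, \\
\partial_t \vB + \Curl (\bA \vJ) &= \Curl (\vv \times \vB),
\end{aligned}
\end{equation}
where $g$ is the rescaling of $r^2 (\bS : \nabla \vu - p \Div \vu)$. We have
\begin{equation} \label{h4}
|\vv| + |\Div \vv| + |g| \leq C \omega, \qquad
\operatorname*{osc}_{Q_1} \vr \leq C \omega.
\end{equation}
Indeed, a particle path through a point of $Q_1$ reaches $t = 0$ in the ball
$|x| \leq 2$, and $\log \vr$ changes along it by at most $C \omega$. The oscillation of
$\log \vr(0, \cdot)$ in that ball is at most $C X r^\beta$.

Let $\overline{w} = (\overline{\vt}, \overline{\vB})$ be the mean of $w$ over $Q_1$. Let
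$\phi$ equal $1$ in $Q_{1/2}$ and vanish near the parabolic boundary of $Q_1$. Testing the
induction equation with $\phi^2 (\vB - \overline{\vB})$ yields
\[
\int_{Q_1} \phi^2 |\vJ|^2 \leq C (E(r) + \omega)^2.
\]
The same bound holds for $\phi^2 |\nabla \vB|^2$. This follows from $\Div \vB = 0$ and
the identity
$\| \nabla \varphi \|_{L^2}^2 = \| \Curl \varphi \|_{L^2}^2 + \| \Div \varphi \|_{L^2}^2$
for $\varphi = \phi (\vB - \overline{\vB})$. Next we test the heat equation with
$\phi^2 (\vt - \overline{\vt})$. As $\vt - \overline{\vt}$ is bounded, the Joule term is
controlled by the estimate just obtained. Thus
\begin{equation} \label{h5}
\| \nabla w \|_{L^2(Q_{1/2})} \leq C (E(r) + \omega).
\end{equation}

\subsection{Decay of a small excess}

\begin{Lemma} \label{L3}
There are $\sigma \in (0, \frac18)$, $\ep_0 > 0$, and $C_2$ such that
\[
r \leq r_*, \quad E(r) \leq \ep_0, \quad \omega(r) \leq \ep_0
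\quad \Longrightarrow \quad
E(\sigma r) \leq \sigma^{\frac14} E(r) + C_2 \, \omega(r).
\]
\end{Lemma}

\begin{proof}
Write $E = E(r)$. Choose a point of $Q_1$ at which $|w - \overline{w}| \leq E$, and let
$\bK_0$, $\widehat{\bA}_0$ be the values of the tensors there. The tensors are Lipschitz
functions on $\mathcal{K}$, so \eqref{h4} implies
\begin{equation} \label{h6}
\{ \bK - \bK_0 \}_{Q_1} + \{ \widehat{\bA} - \widehat{\bA}_0 \}_{Q_1} \leq C (E + \omega).
\end{equation}
We apply Lemma \ref{L2} twice. For $\vB - \overline{\vB}$, we use the form \eqref{e3} with
$a = 1$, $m = 0$, and $A_0 = \widehat{\bA}_0$. The flux is
$(\widehat{\bA} - \widehat{\bA}_0) \nabla \vB$ plus a term of size $C |\vv|$. For
$\vt - \overline{\vt}$, we take $a = \vr$, $m = \vr \vv$, and $A_0 = \bK_0 / c_v$. The flux
and the source are
\[
c_v^{-1} (\bK - \bK_0) \nabla \vt - \vr (\vt - \overline{\vt}) \vv
\quad \mbox{and} \quad c_v^{-1} (\vJ \cdot \bA \vJ + g).
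\]
By \eqref{h4}--\eqref{h6}, these fluxes and sources are bounded in $L^1(Q_{1/2})$ by
$C (E^2 + \omega)$. Suppose $C \omega \leq \delta(\sigma)$, and replace the affine
functions given by Lemma \ref{L2} by their values at the origin. We obtain
\[
E(\sigma r) \leq C \sigma E + C(\sigma) (E^2 + \omega).
\]
It remains to fix $\sigma$ with $C \sigma \leq \frac12 \sigma^{1/4}$, and then $\ep_0$
with $C \ep_0 \leq \delta(\sigma)$ and $C(\sigma) \ep_0 \leq \frac12 \sigma^{1/4}$.
\end{proof}

\subsection{Joule heating and the Liouville property}

We need the weak Harnack inequality, see Trudinger \cite{Tru}. Let $\Theta \geq 0$ be a
bounded weak supersolution, with $\nabla \Theta \in L^2_{\rm loc}$, of a scalar uniformly
parabolic equation in divergence form in $(-\infty, 0) \times R^3$. The coefficients are
bounded and measurable, and need not be symmetric. Then for $0 < s < 1$ and $R > 0$,
\begin{equation} \label{h7}
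\frac{1}{|Q_R|} \int_{Q_R \cap \{ t < - s R^2 \}} \Theta
\leq C(s) \operatorname*{ess\,inf}_{Q_R \cap \{ t > - s R^2/2 \}} \Theta,
\end{equation}
where $C(s)$ depends only on $s$ and the ellipticity bounds.

\begin{Lemma} \label{L4}
There is $n_0$ such that for every integer $n \geq n_0$, and all $\tau$ and $z_0$, there
is $r \in [r_*/n^2, r_*/n]$ with $E(z_0, r) \leq \ep_0$.
\end{Lemma}

\begin{proof}
Otherwise the assertion fails for a sequence $n \to \infty$ and some $\tau_n$, $z_n$. We
rescale about $z_n$ with the radius $r_n = r_*(\tau_n)/n^2$. This produces solutions
$(\vr_n, \vv_n, w_n)$ of \eqref{h3} in $Q_{n^2}$ such that
\begin{equation} \label{h8}
\min_c \{ w_n - c \}_{Q_R} > \ep_0 \quad \mbox{for } 1 \leq R \leq n.
\end{equation}

\emph{Step 1: the limit system.} Fix $R \geq 1$, and use \eqref{h4}, \eqref{h5} at the
radius $2 R r_n$, for which $\omega \to 0$. We find that $\vv_n$, $g_n$, and the
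oscillation of $\vr_n$ tend to zero uniformly in $Q_R$, while
\begin{equation} \label{h9}
\int_{Q_R} |\nabla w_n|^2 \leq C R^3.
\end{equation}
Along a subsequence, $\vr_n$ converges to a constant $\vr_\infty > 0$ uniformly in each
$Q_R$. By \eqref{h3} and the Aubin--Lions lemma, $\vB_n$ and $\vr_n \vt_n$ are precompact
in $L^2_t W^{-1,2}_x (Q_R)$, and hence so is $\vt_n$. In view of \eqref{h9}, we may assume
that $w_n \to w = (\vt, \vB)$ a.e. and in $L^2(Q_R)$ for every $R$.

The limit is bounded and satisfies \eqref{h9}. By weak lower semicontinuity of the Joule
term,
\begin{equation} \label{h10}
\partial_t \vB + \Curl (\bA \vJ) = 0, \qquad \Div \vB = 0, \qquad
c_v \vr_\infty \partial_t \vt - \Div (\bK \nabla \vt) \geq \Lambda^{-1} |\vJ|^2
\end{equation}
in the sense of distributions in $(-\infty, 0) \times R^3$. The tensors are evaluated at
$(\vr_\infty, w)$ and obey \eqref{e1}. Moreover, \eqref{h8} gives
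\begin{equation} \label{h11}
\min_c \{ w - c \}_{Q_R} \geq \ep_0 \quad \mbox{for all } R \geq 1.
\end{equation}

\emph{Step 2: the temperature at large scales.} Apply \eqref{h7} to
$\Theta = \vt - \operatorname{ess\,inf} \vt$. For fixed $s$, the right--hand side tends to
zero as $R \to \infty$, because the sets involved exhaust the half space. Since $\Theta$
is bounded and $s$ is arbitrary, $\{ \Theta \}_{Q_R} \to 0$. In other words, if
\[
(\Theta_R, \vB_R)(t,x) = (\Theta, \vB)(R^2 t, R x), \qquad \vJ_R = \Curl \vB_R,
\]
then $\Theta_R \to 0$ in $L^2$ on every cylinder. The pairs $(\Theta_R, \vB_R)$ satisfy
\eqref{h9} and \eqref{h10}, with rescaled tensors and the same constants.

\emph{Step 3: the magnetic field at large scales.} Let $\gamma > 0$ and
$\phi \in C_c^\infty((-\infty,0) \times R^3)$. Using Steklov averages, we test the
inequality in \eqref{h10} with $\phi^2 \chi$, where $\chi = (\gamma - \Theta_R)_+$:
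\[
\Lambda^{-1} \int \phi^2 \chi |\vJ_R|^2
\leq \int \Big( c_v \vr_\infty \phi \, \partial_t \phi \, \chi^2
- \phi^2 \bK \nabla \chi \cdot \nabla \chi
- 2 \phi \chi \, \bK \nabla \chi \cdot \nabla \phi \Big) \leq C(\phi) \gamma^2.
\]
On $\{ \Theta_R \leq \gamma/2 \}$ we have $\chi \geq \gamma/2$. On the complement we use
\eqref{h9}. This yields
\[
\int |\phi \, \vJ_R| \leq C(\phi) \Big( \gamma^{\frac12}
+ \big| \operatorname{supp} \phi \cap \{ \Theta_R > \gamma/2 \} \big|^{\frac12} \Big).
\]
Letting $R \to \infty$ and then $\gamma \to 0$, we see that $\vJ_R \to 0$ in
$L^1_{\rm loc}$. By the Aubin--Lions lemma, $\vB_R$ converges in $L^2$ on every cylinder
along a sequence $R \to \infty$. The limit is bounded, free of curl and divergence, and
independent of time by \eqref{h10}. It is harmonic in $R^3$, hence constant. Together
with Step 2, this contradicts \eqref{h11}.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

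Fix $n \geq n_0$ such that $n^{-\beta} \leq \ep_0$ and
$\sigma^{1/4} \ep_0 + C_2 n^{-\beta} \leq \ep_0$. Let $r_1$ be the radius provided by
Lemma \ref{L4}. Then $\omega(\sigma^k r_1) \leq \sigma^{k \beta} n^{-\beta}$. By
induction, $E(\sigma^k r_1) \leq \ep_0$ for all $k \geq 0$, and Lemma \ref{L3} applies at
each of these radii. As $\beta < \frac14$, it follows that
$E(\sigma^k r_1) \leq C \sigma^{k \beta}$. Since $r_1 \geq r_*/n^2$ and $w$ is bounded,
this is the first estimate in \eqref{h2}.

Summing over dyadic radii, we see that $w(z_0)$ differs from the mean of $w$ over
$Q_r(z_0)$ by at most $C (r/r_*)^\beta$. Comparison of overlapping cylinders gives
$[w(t)]_\beta \leq C r_*^{-\beta}$ for $T/2 \leq t \leq \tau$. The solution being smooth
in $[0,T/2]$, the second estimate follows. \qed

\section{Conditional regularity}
\label{c}

We continue to assume \eqref{h1} and show that the solution extends smoothly to $t = T$.

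\subsection{H\"older continuity of the density}

As $\vB$ and $1/\vr$ are bounded, Lemma \ref{L1} gives $\vu \in L^\infty L^4$. We apply
Proposition \ref{P2} to the momentum equation \eqref{e2}, with $(a, \vv) = (\vr, \vu)$,
$f = \Sigma$, $g = 0$, and the constant symmetric tensor
$A \xi = \mu \xi + (\frac\mu3 + \zeta) (\operatorname{tr} \xi) \bI$. Let
$Y(\tau) = \sup_{t \leq \tau} [\Sigma(t)]_\beta$. Propositions \ref{P2} and \ref{P3} give
\[
L \leq C \log (2 + Y), \qquad Y \leq C (X + L^\beta),
\]
respectively. Hence $Y \leq C X$, and
\begin{equation} \label{c1}
L(\tau) \leq C \log \big( 2 + X(\tau) \big), \qquad
[\nabla \vu(\tau)]_\beta \leq C X(\tau) \qquad \mbox{for } T/2 \leq \tau < T.
\end{equation}

For two distinct particle paths $x_1(t)$, $x_2(t)$ in $R^3$, consider
\[
\pi(t) = \frac{|\log \vr(t, x_1(t)) - \log \vr(t, x_2(t))|}{|x_1(t) - x_2(t)|^\beta}.
\]
By \eqref{p1}, $\pi' \leq \beta \| \nabla \vu \|_\infty \pi + [\Div \vu]_\beta$ a.e. We
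integrate in time, take the supremum over all pairs of paths, and use \eqref{c1}:
\[
X(\tau) \leq X(T/2) + C \int_{T/2}^\tau X(t) \log \big( 2 + X(t) \big) \, \D t.
\]
Thus $X$ is bounded in $[T/2, T)$, and so is $L$.

\subsection{Lipschitz estimates}

The length $r_*$ is now bounded away from zero. By \eqref{h2} and \eqref{h6}, whose
derivation used no smallness, the tensors $\widehat{\bA}$ and $\bK/c_v$ satisfy
\eqref{l1} uniformly in $\tau$, with $a = 1$ and $a = \vr$, respectively.

We first apply Proposition \ref{P2} to \eqref{e3}, with $(a, \vv) = (1, 0)$. The flux is
linear in $\vu \times \vB$, which is bounded in $C^\beta(\Omega)$. Hence $\nabla \vB$ is
bounded. The right--hand side of \eqref{p3} is then bounded as well. A second application,
with $(a, \vv) = (\vr, \vu)$, $N = 1$, and $f = 0$, gives a bound on $\nabla \vt$. Writing
$U = (\vu, \vt, \vB)$ and $V = (\vr, U)$, we have proved
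\begin{equation} \label{c2}
|V| + |\nabla U| \leq C \quad \mbox{in } [0,T) \times \Omega.
\end{equation}

\subsection{Higher order estimates}

Dividing \eqref{e2} by $\vr$ and \eqref{p3} by $c_v \vr$, and using \eqref{e3}, we obtain
a system
\begin{equation} \label{c3}
\partial_t U - \Div \big( \mathcal{A}(V) \nabla U \big) = P, \qquad
P = P_0(V, \nabla U) + P_1(V, \nabla U) \nabla \vr.
\end{equation}
The functions $\mathcal{A}$, $P_0$, $P_1$ are smooth. The tensor $\mathcal{A}$ is block
diagonal, and $\mathcal{A} \xi : \xi \geq c |\xi|^2$ along the solution, with $c > 0$.

Fix an integer $m \geq 1$ and write $|g|_m = \| g \|_{W^{m,2}(\Omega)}$. Consider the
commutators $[\partial^\alpha, \mathcal{A}(V)] \nabla U$ with $|\alpha| \leq m$, and the
derivatives $\partial^\alpha P$ with $|\alpha| \leq m - 1$. By \eqref{c2}, each is a sum
of bounded functions multiplied by products of derivatives of $V$ and of $\nabla U$. In
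every product the total number of derivatives is at most $m$, and at most $m - 1$ of them
fall on the factors $\nabla U$. The Gagliardo--Nirenberg inequality
\[
\| \partial^\alpha g \|_{2m/|\alpha|}
\leq C \| g \|_\infty^{1 - |\alpha|/m} |g|_m^{|\alpha|/m}
\]
and H\"older's inequality bound the $L^2$ norms of all these terms by
\[
C \sum_{j=0}^{m-1} (1 + |V|_m)^{1 - \frac{j}{m}} |\nabla U|_m^{\frac{j}{m}}
\leq \ep |\nabla U|_m + C(\ep) (1 + |V|_m).
\]
Differentiating \eqref{c3} and testing with $\partial^\alpha U$, $|\alpha| \leq m$, we
therefore get
\[
\ddt |U|_m^2 + c |\nabla U|_m^2 \leq C (1 + |V|_m^2).
\]
The same product estimate applied to \eqref{p1} gives
\[
\ddt |\vr|_m^2
\leq C \big( \| \nabla \vu \|_\infty |\vr|_m + \| \vr \|_\infty |\nabla \vu|_m \big) |\vr|_m
\leq \frac{c}{2} |\nabla U|_m^2 + C |\vr|_m^2.
\]
By Gronwall's lemma, $|V|_m$ is bounded in $[0,T)$ for every $m$. The equations then
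bound all time derivatives.

\subsection{Proof of the main results}

Under \eqref{h1}, the solution thus extends to a function in
$C^\infty([0,T] \times \Omega)$, with $(\vr, \vt, \vB)(T, \cdot)$ ranging in
$\mathcal{K}$. The minimum principle gives $\vt(T, \cdot) > 0$. The local solution
starting at time $T$ continues it beyond $T = T_{\rm max}$, which is impossible. This
proves Theorem \ref{T2}. Corollary \ref{C1} is its special case \eqref{p5}.

Finally, let $h = 0$ in \eqref{p5}, and suppose that $T_{\rm max} < \infty$ while $\vr$ and
$\vt$ are bounded above. Then \eqref{e1} holds. By Proposition \ref{P1} and the positivity
of $\vt$, the triple $(\vr, \vt, \vB)$ ranges in a compact subset of
$(0,\infty) \times R \times R^3$. This contradicts Theorem \ref{T2}, and Theorem \ref{T1}
is proved. \qed

\end{document}
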